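# Implicit Functions and Differential Equations over Local Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an implicit function theorem for non-linear differential operators over $p$-adic fields. The unknown lies in a Fréchet space of smooth functions, the parameter lies in an arbitrary topological vector space, and the only hypothesis is an algebraic condition on the linearization. We deduce a smooth Cauchy–Kovalevskaya theorem, a characterization of the polynomial differential operators with local right inverses, and a global isometric embedding theorem in the optimal dimension $n(n+1)/2$. A smooth Cartan–Kähler theorem is proved over all local fields.

## Introduction

This article develops an existence theory for non-linear partial differential equations in ultrametric calculus. Let $\mathbb K$ be a local field, and consider a system
$$F(z,x,j^ru(x))=0. \tag{1}$$
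Here $F$ is smooth in the sense of [2], $x$ ranges in an open subset of $\mathbb K^n$, the unknown $u$ is a smooth $\mathbb K^m$-valued function with $r$-jet $j^ru$, and $z$ is a parameter in a topological $\mathbb K$-vector space. We call (1) *admissible* if its linearization, composed with a suitable differential operator, has a non-characteristic direction (Definition 5.1). Our results are collected in the following table.

| $\operatorname{char}\mathbb K$ | hypothesis | conclusion | see |
|---|---|---|---|
| $0$ | (1) is admissible along a solution for $z=z_0$ | solutions exist for all $z$ near $z_0$ and depend smoothly on $z$ | 5.3 |
| $0$ | a smooth non-characteristic Cauchy problem | local smooth solutions exist and depend smoothly on the data | 5.7 |
| $0$ | $F$ is a polynomial | $u\mapsto F(x,j^ru)$ has a smooth right inverse on some open set if and only if its components satisfy no differential identity | 5.8 |
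| $0$ | a smooth metric on a $\sigma$-compact $n$-manifold, $n\geq3$ | there is a global isometric embedding in $\mathbb K^{n(n+1)/2}$ | 6.1 |
| any | (1) is formally integrable | every formal solution is the Taylor series of a smooth solution | 7.4 |

No ellipticity, hyperbolicity or tame estimate is assumed. Over $\mathbb R$, Lewy's unsolvable equation [16] refutes the first three statements and the last. The dimension in the fourth is that of the local, real analytic theorem of Janet [14] and Cartan [4]. Formal solvability alone does not suffice in the $p$-adic case either (Example 5.9).

Our starting point is Glöckner's implicit function theorem for maps from topological vector spaces over valued fields to Banach spaces ([6], improved in [8]). Differential operators on smooth functions lie outside its scope. Over $\mathbb R$ they are the subject of the Nash–Moser theory ([18], [17], [13], [11]), for which we know of no ultrametric counterpart. For non-analytic $p$-adic differential equations, Schikhof constructs $C^1$-solutions of scalar first order ordinary equations [19, §65]. Solutions of finite smoothness for ordinary systems are announced in [8] and [9], where they are described as a first step towards equations beyond the linear and analytic theories. In the analytic category, Crespo and Pelayo proved a $p$-adic Darboux theorem [5]. Linear isometric embeddings of $p$-adic quadratic spaces are studied in [20].

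The method follows Moser [17] and Zehnder [21] in approximating a smooth problem by analytic ones. The ultrametric feature is that analytic solutions on disjoint small balls need not be made to fit together. Each Newton step can therefore be solved ball by ball with the linear Cauchy–Kovalevskaya theorem, and the balls shrink from step to step. Smooth dependence on $z$ comes from the fact that each iterate is a locally analytic function of finitely many values of the data, with a controlled radius. Other borrowed ideas are piecewise polynomial interpolation (cf. [1]), Schikhof's construction of antiderivatives along the tree of balls [19], and the moderate and negligible sequences of Colombeau's theory (cf. [12, Ch. 1]).

Sections 1–3 prepare the tools, and Section 4 contains the iteration. The implicit function theorem and its first consequences are in Section 5, and isometric embeddings are in Section 6. Section 7 treats overdetermined systems and uses only Sections 1 and 2.

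## 1 Differential calculus over local fields

Throughout, $\mathbb K$ is a non-discrete, totally disconnected, locally compact field. It has an ultrametric absolute value, valuation ring $\mathbb O$, uniformizer $\pi$ and residue characteristic $p$. Vectors, matrices and polynomials carry the maximum norm of their coefficients. A *$\rho$-ball* is a closed ball of real radius $\rho$.

**1.1** (Smooth maps [2]). Let $W$ be open in a topological $\mathbb K$-vector space. A continuous map $f$ on $W$ is $C^1$ if $(f(w+tv)-f(w))/t$ extends to a continuous map $f^{[1]}$ on $W^{[1]}:=\{(w,v,t)\colon w,\,w+tv\in W\}$. It is *smooth* if all the maps $f^{[j+1]}:=(f^{[j]})^{[1]}$ exist. Smoothness is a local property. With $\widehat Tf(w,v,t):=(f(w),f^{[1]}(w,v,t),t)$, the Chain Rule reads
$$(g\circ f)^{[j]}=g^{[j]}\circ\widehat T^{\,j}f. \tag{2}$$

**1.2** (Taylor expansions). Let $f(z,x)$ be smooth, where $x\in\mathbb K^n$. Changing one coordinate at a time gives $f(z,x+h)-f(z,x)=\sum_ih_if_i(z,x,h)$, with smooth partial maps $f_i$ of $f^{[1]}$. Iterating, we obtain unique smooth maps $D^\alpha f$ such that, for every $s$,
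$$f(z,x+h)=\sum_{|\alpha|<s}D^\alpha f(z,x)h^\alpha+O(|h|^s),$$
locally uniformly in $(z,x)$. By uniqueness, passage to Taylor series commutes with products, compositions and the $D^\alpha$. In characteristic $0$ we have $\partial^\alpha=\alpha!\,D^\alpha$. For $\mathbb K^m$-valued $u$ we put $j^ru:=(D^\alpha u)_{|\alpha|\le r}$, and write $J^r$ for the finite-dimensional space in which $j^ru$ takes its values.

For $G$ smooth on $\mathbb O^d$, let $[G]_s$ be the least $B$ such that
$$|D^\alpha G(y)|\le B\quad(|\alpha|<s),\qquad \Big|G(y+h)-\sum_{|\alpha|<s}D^\alpha G(y)h^\alpha\Big|\le B|h|^s$$
for all $y,h\in\mathbb O^d$. It is non-decreasing in $s$. If $G$ is smooth on $P\times\mathbb O^d$, then $z\mapsto[G(z,\bullet)]_s$ is locally bounded, by compactness.

**1.3** (Analytic functions). Let $0<\rho\le1$. A series $g=\sum g_\alpha T^\alpha$ with $|g_\alpha|\rho^{|\alpha|}\to0$ has the Gauss norm $\|g\|_\rho:=\max|g_\alpha|\rho^{|\alpha|}$. A function on a union of $\rho$-balls is *$\rho$-analytic* if it is given by such a series on each ball. Its norm $\|g\|_\rho$ is the supremum of the Gauss norms, which do not depend on the centres chosen. This norm is submultiplicative, dominates $\sup|g|$, and satisfies $\|D^\alpha g\|_\rho\le\rho^{-|\alpha|}\|g\|_\rho$. Treating the cases $|h|\le\rho$ and $|h|>\rho$ separately, we get
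$$\Big|g(x+h)-\sum_{|\alpha|<s}D^\alpha g(x)h^\alpha\Big|\le\|g\|_\rho\,(|h|/\rho)^s. \tag{3}$$
Suppose $G$ is $\rho$-analytic and $y$ is a tuple of series which differs in Gauss norm by at most $\rho$ from a point of the domain of $G$. Then $G(y)$ is a series of norm at most $\|G\|_\rho$. We also use Gauss norms with different radii for different groups of variables.

**1.4** Let $X\subseteq\mathbb K^n$ be compact and open. Then $C^\infty(X,\mathbb K^m)$ is a Fréchet space. A map $g$ into it is smooth if and only if $(z,x)\mapsto g(z)(x)$ is smooth [7, Props. 11.1 and 12.2]. In particular, evaluation is smooth.

## 2 Sums of Locally Analytic Mappings

We fix a sequence $\rho_k\in\,]0,1[$ decreasing to $0$.

**Lemma 2.1** *For all $j$ and $C\ge1$ there is $C'$, independent of $\nu$ and $\rho$, with the following property. Every $\rho$-analytic map $G$ on $\mathbb K^\nu$ of finite norm is smooth, and $|G^{[j]}|\le C'\rho^{-j}\|G\|_\rho$ on the $C$-ball around $0$.*

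**Proof.** It suffices to prove the following claim and iterate it. If $G$ is $\rho$-analytic of norm $\le B$ on the $C^2$-ball around $0$, then $G^{[1]}$ exists on the $C$-ball and is $(\rho/C)$-analytic of norm $\le BC/\rho$.

Consider a $(\rho/C)$-ball with centre $(x_0,v_0,t_0)$. There $x+tv$ differs from $x_0+t_0v_0$ by a polynomial of norm $\le\rho$. Hence $G(x+tv)-G(x)$ is a series of norm $\le B$. If $|t_0|>\rho/C$, then $1/t$ is a series of norm $\le C/\rho$. Otherwise we may take $t_0=0$. The series is then divisible by $t$, and the quotient has norm $\le BC/\rho$. □

**Definition 2.2** Let $g_k\colon W\to\mathbb K^m$ be smooth maps on an open subset of a topological vector space.

- The sequence $(g_k)$ is *moderate* if, for every $j\ge0$, each point of $W^{[j]}$ has a neighbourhood on which $|g_k^{[j]}|\le\rho_k^{-c}$ for some $c$ and all large $k$.
- It is *negligible* if, for every $s$, each point of $W$ has a neighbourhood on which $|g_k|\le\rho_k^s$ for all large $k$.

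The lower bound for $k$ is understood to be uniform on the neighbourhood.

**Lemma 2.3** *If $(g_k)$ is moderate and negligible, then $\sum_kg_k$ is smooth.*

**Proof.** We show that the moderate sequence $(g_k^{[1]})$ is again negligible. This is clear near points with $t\ne0$. Fix $(w_0,v_0,0)$ and $s>0$. Since
$$g_k^{[1]}(w,v,t)-g_k^{[1]}(w,v,0)=t\,g_k^{[2]}((w,v,0),(0,0,1),t),$$
the left side is bounded by $|t|\rho_k^{-c}$ near $(w_0,v_0,0)$, for some $c>0$ and large $k$. On a smaller neighbourhood, $|g_k(w)|$ and $|g_k(w+tv)|$ are at most $\rho_k^{2s+c+1}$.

Choose $t_k$ with $|\pi|\rho_k^{s+c}<|t_k|\le\rho_k^{s+c}$. For $|t|\ge|t_k|$, the second bound gives $|g_k^{[1]}(w,v,t)|\le\rho_k^s$ for large $k$. For $|t|<|t_k|$, the first bound shows that $g_k^{[1]}(w,v,t)$ is within $\rho_k^s$ of $g_k^{[1]}(w,v,t_k)$. This proves negligibility.

By induction, $\sum_kg_k^{[j]}$ converges locally uniformly for every $j$. The sums are the iterated difference quotient maps of $\sum_kg_k$. □

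**Lemma 2.4** *Let $\mathcal H$ be a set of smooth functions on $W$ such that $\{h^{[j]}\colon h\in\mathcal H\}$ is locally uniformly bounded for each $j$. Let $h_k\colon W\to\mathbb K^{\nu_k}$ have all its coordinates in $\mathcal H$. Let $U_k\colon\mathbb K^{\nu_k}\to\mathbb K^m$ be $\rho_k^c$-analytic of norm $\le1$, with $c$ independent of $k$. Then $(U_k\circ h_k)$ is moderate.*

**Proof.** By (2) and induction on $j$, each coordinate of $\widehat T^jh_k$ is of the form $\chi$ or $h^{[i]}\circ\chi$. Here $h\in\mathcal H$, $i\le j$, and $\chi$ belongs to a finite set of smooth maps depending only on $j$. So the maps $\widehat T^jh_k$ are locally bounded, uniformly in $k$. Now apply (2) and Lemma 2.1. □

**Corollary 2.5** *Let $v_k$ be $\rho_k$-analytic on a compact open set $X\subseteq\mathbb K^n$, with $\|v_k\|_{\rho_k}=O(\rho_k^s)$ for every $s$. Then $u:=\sum v_k$ is smooth and $D^\alpha u=\sum D^\alpha v_k$.*

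**Proof.** Extend the $v_k$ by $0$ and apply Lemmas 2.4 and 2.3. The formula follows by summing (3). □

## 3 Interpolation and the Linear Cauchy Problem

For each $\rho<1$, choose a centre in every $\rho$-ball of $\mathbb O$, with $0$ among the centres. The *centres* of the $\rho$-balls of $\mathbb O^d$ are the $d$-tuples of these points.

**Lemma 3.1** *For each $d$ there are integers $\kappa(\rho)$, tending to $\infty$ as $\rho\to0$, and linear operators $S_\rho$ from functions on $\mathbb O^d$ to $\rho$-analytic functions, such that:*

(a) *$S_\rho G$ depends only on the values of $G$ at finitely many points, called nodes, and $\|S_\rho G\|_\rho\le\rho^{-1}\max|G(\text{node})|$.*

(b) *If $1\le s\le\kappa(\rho)$ and $[G]_s\le B$, then $\|S_\rho G\|_\rho\le B$, and $|D^\gamma(S_\rho G-G)|\le B\rho^{s-1-|\gamma|}$ for $|\gamma|<s$.*

(c) *If $G$ vanishes on $\mathbb O^n\times\{0\}\subseteq\mathbb O^d$, then so does $S_\rho G$.*

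**Proof.** Fix distinct points $t_0=0,t_1,t_2,\ldots$ of $\mathbb O$. Write a $\rho$-ball as $a+\lambda\mathbb O^d$, where $a$ is its centre and $|\pi|\rho<|\lambda|\le\rho$. Interpolate on the grid $a+\lambda\{t_0,\ldots,t_\kappa\}^d$ by a polynomial of degree $\le\kappa$ in each variable. The norm of this operator is bounded by a constant $\Lambda_\kappa$ independent of $\rho$, and $\Lambda_0=1$. Let $\kappa(\rho)$ tend to $\infty$ so slowly that $\Lambda_{\kappa(\rho)}\le\rho^{-1}$. This gives (a). Part (c) holds because $0$ is a centre and $t_0=0$.

For (b), let $G_y$ be the Taylor polynomial of degree $s-1$ at a point $y$. On the $\rho$-ball containing $y$, the operator $S_\rho$ reproduces $G_y$. So $\|S_\rho G-G_y\|_\rho\le B\rho^{s-1}$ there, by (a). Both assertions follow. □

From here to the end of Section 6, $\mathbb K$ has characteristic $0$. In the next lemma, the coefficients of the series may themselves be convergent series in auxiliary variables, with a Gauss norm.

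**Lemma 3.2** *Let $e\ge0$, $\tau\le1$ and $B\ge1$. Let $g$ and the matrices $A_\alpha$ be series converging on radius $\tau$, with $\|A_\alpha\|_\tau\le B$. The problem*
$$\partial_n^ew=\sum_{|\alpha|\le e,\ \alpha_n<e}A_\alpha\partial^\alpha w+g,\qquad \partial_n^jw|_{T_n=0}=0\quad(j<e)$$
*has a unique formal solution. It converges on every radius $\sigma<|p|\tau/B$, and $\|w\|_\sigma\le\|g\|_\tau$.*

**Proof.** Write $w=\sum_iw_i(T')T_n^i/i!$, and expand $g$ and $A_\alpha$ in the same way. Then $\|g_i\|_\tau\le\|g\|_\tau\tau^{-i}$ and $\|A_{\alpha,i}\|_\tau\le B\tau^{-i}$. With $\alpha=(\alpha',\alpha_n)$, the problem says that $w_0=\cdots=w_{e-1}=0$ and
$$w_{i+e}=g_i+\sum_\alpha\sum_{j\le i}\binom ijA_{\alpha,i-j}\,\partial^{\alpha'}w_{j+\alpha_n}.$$
Since $|\alpha|\le e$ and $\alpha_n<e$, induction gives $\|w_i\|_\tau\le\|g\|_\tau\,\tau^e(B/\tau)^i$. Now use $|i!|\ge|p|^i$. □

## 4 Newton Approximation on Shrinking Balls

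**4.1** (Normalized setting). Let $r\ge1$ and $0\le e\le r$. Let $J$ be the unit ball of $J^r$, put $Y:=\mathbb O^n\times J$, and let $P$ be open in a topological $\mathbb K$-vector space. The *data* are the following smooth maps on $P\times Y$:

- a map $F$ to $\mathbb K^l$;
- $m\times l$-matrices $M_\beta$, for $|\beta|\le r$;
- $l\times l$-matrices $A_\alpha$, for $|\alpha|\le e$ with $\alpha_n<e$.

Let $z\in P$, and let $u\colon\mathbb O^n\to\mathbb K^m$ be smooth with $j^ru(\mathbb O^n)\subseteq J$. Evaluating all coefficients at $(z,x,j^ru(x))$, we form the operators
$$L=\sum_{|\alpha|\le r}\frac{\partial F}{\partial y_\alpha}D^\alpha,\qquad M=\sum_\beta M_\beta\partial^\beta,\qquad N=\partial_n^e-\sum_\alpha A_\alpha\partial^\alpha .$$
We assume that $LM=N$ for all such $z$ and $u$.

**Proposition 4.2** *There is an integer $s_0$, depending only on $r$, with the following property. For each $B\ge1$ there is $\varepsilon>0$, independent of the data, such that the conditions*
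$$[G(z,\bullet)]_{s_0}\le B\ \text{ for every datum }G,\qquad |F(z,x,0)|\le\varepsilon\qquad(z\in P,\ x\in\mathbb O^n)$$
*imply that there is a smooth map $u\colon P\times\mathbb O^n\to\mathbb K^m$ with $j^ru\in J$ which solves* (1). *Moreover:*

(a) *$u(z,\bullet)=0$ whenever $F(z,\bullet,0)=0$.*

(b) *If $M$ has order $0$, then $\partial_n^ju=0$ on $\{x_n=0\}$ for all $j<e$.*

**Proof.** Put $\rho_k:=\rho_0^{(3/2)^k}$, where $\rho_0$ is chosen in Step 3. We suppress $z$ until it is needed.

*Step 1: The iteration.* We construct $u_k=v_1+\cdots+v_k$, starting from $u_0=0$, such that $v_i$ is $\rho_i$-analytic and
$$\|v_i\|_{\rho_i}\le\rho_i^{r+1}. \tag{4}$$
Given $u_k$, write $\rho:=\rho_k$, $\tau:=\rho^{5/4}$ and $\sigma:=\rho_{k+1}=\rho^{3/2}$. By (4) we have $\|j^rv_i\|_{\rho_i}\le\rho_i$. Hence $j^ru_k\in J$, and on a $\rho$-ball with centre $a$,
$$\|j^ru_k-j^ru_k(a)\|_\rho\le\rho. \tag{5}$$
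For each datum $G$ put
$$G^\flat(x):=G(x,j^ru_k(x)),\qquad G^\sharp(x):=(S_\rho G)(x,j^ru_k(x)).$$
By (5), **1.3** and Lemma 3.1, the function $G^\sharp$ is $\rho$-analytic and $\|G^\sharp\|_\rho\le B$.

Let $L,M,N$ be the operators belonging to $u_k$. Let $M^\sharp,N^\sharp$ be those with coefficients $M_\beta^\sharp,A_\alpha^\sharp$. Put $g:=S_\tau F^\sharp$. We require $\rho_0^{1/4}<|p|/B$, so that $\sigma<|p|\tau/B$. Applying Lemma 3.2 at the centre of each $\sigma$-ball, we obtain a $\sigma$-analytic function $w$ with $N^\sharp w=g$ and $\|w\|_\sigma\le\|g\|_\tau$. Define
$$v_{k+1}:=-M^\sharp w .$$

*Step 2: Estimates.* Put $\varepsilon_k:=\sup|F^\flat|$. Let $s>r$, and let $B_s\ge B$ bound $[G]_s$ for all data. Suppose that $\rho$ is so small that $B_s\le\rho^{-1}$ and that Lemma 3.1(b) applies, with this $s$, to $S_\rho$ and $S_\tau$. We write $a\lesssim b$ if $a\le\rho^{-c}b$ for a constant $c$ depending only on $r$. In particular, $c$ does not depend on $s$.

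By (5), the Taylor coefficients of order $i\ge1$ of $x\mapsto(x,j^ru_k(x))$ are at most $\rho^{1-i}$. So Lemma 3.1(b) gives
$$|D^\gamma(G^\sharp-G^\flat)|\lesssim\rho^s\qquad(|\gamma|\le r).$$
By (3) we have $[F^\sharp]_s\le B\rho^{-s}$. The same lemma therefore gives $|g-F^\sharp|\le B\rho^{-s}\tau^{s-1}\lesssim\rho^{s/4}$. Furthermore, $\|w\|_\sigma\le\tau^{-1}\sup|F^\sharp|$. Thus $\|w\|_\sigma\lesssim1$, and also $\|w\|_\sigma\lesssim\max\{\varepsilon_k,\rho^s\}$.

The identities $LM=N$ and $N^\sharp w=g$ yield
$$F^\flat+Lv_{k+1}=(F^\flat-F^\sharp)+(F^\sharp-g)+(N^\sharp-N)w+L(M-M^\sharp)w .$$
Each of the four terms is $\lesssim\rho^{s/4}$. If $j^rv_{k+1}\in J$, then $F(x,j^ru_{k+1})$ differs from the left side by at most $B|j^rv_{k+1}|^2$. We can therefore fix an integer $c\ge2r+4$, depending only on $r$, such that
$$\|v_{k+1}\|_{\rho_{k+1}}\le\rho_k^{-c}\max\{\varepsilon_k,\rho_k^{s/4}\},\qquad \varepsilon_{k+1}\le\rho_k^{-c}\max\{\varepsilon_k^2,\rho_k^{s/4}\}. \tag{6}$$
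The second inequality holds provided $v_{k+1}$ satisfies (4).

*Step 3: Convergence.* Put $s_0:=28c$. Choose $\rho_0$ so small that the requirements above hold for all $\rho\le\rho_0$, with $s=s_0$ and $B_s=B$. Put $\varepsilon:=\rho_0^{4c}$. If $\varepsilon_k\le\rho_k^{4c}$, then (6) gives
$$\|v_{k+1}\|_{\rho_{k+1}}\le\rho_k^{3c}\le\rho_{k+1}^{r+1},\qquad \varepsilon_{k+1}\le\rho_k^{6c}=\rho_{k+1}^{4c}.$$
So the iteration is defined for all $k$ and all $z\in P$.

Now let $s\ge30c$ and $z^*\in P$. A single bound $B_s$ serves for all $z$ near $z^*$. For these $z$, (6) holds from some common index on. If $\varepsilon_k\le\rho_k^b$ with $b\ge4c$, it gives $\varepsilon_{k+1}\le\rho_{k+1}^{b'}$, where
$$b'=\tfrac23\min\{2b-c,\ \tfrac s4-c\}\ge\min\{\tfrac76b,\ \tfrac s6-c\}.$$
Hence $\varepsilon_k\le\rho_k^{s/6-c}$ and $\|v_{k+1}\|_{\rho_{k+1}}\le\rho_k^{s/6-2c}$ for all large $k$, uniformly for $z$ near $z^*$. As $s$ is arbitrary, Corollary 2.5 applies for each $z$. Thus $u:=\sum v_k$ is smooth in $x$, we have $j^ru_k\to j^ru$, and $u$ solves (1).

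*Step 4: Dependence on $z$.* Let $d_k(z)\in\mathbb K^{\nu_k}$ list the values of the entries of all data $G(z,\bullet)$ at the nodes of $S_{\rho_0},\ldots,S_{\rho_k}$. Put $\delta_k:=\rho_k^{6c}$ and fix $z^*\in P$. We claim that there is a function $U_k(d,x)$, defined for $|d-d_k(z^*)|\le\delta_k$ and $x\in\mathbb O^n$, with the following properties.

- On each $\rho_k$-ball, $U_k$ is a series with radius $\delta_k$ in $d$ and radius $\rho_k$ in $x$.
- In the corresponding Gauss norm, $\|U_k-u_k(z^*,\bullet)\|\le\rho_k^{r+1}$.
- $U_k(d_k(z),\bullet)=u_k(z,\bullet)$ whenever $|d_k(z)-d_k(z^*)|\le\delta_k$.

Take $U_0=0$. Given $U_k$, repeat Step 1 with $U_k$ in place of $u_k$, treating $d$ as an auxiliary variable. The interpolant $S_\rho G$ is linear in $d$. By Lemma 3.1(a) it differs from $S_\rho G(z^*,\bullet)$ by at most $\delta_k/\rho\le1$, so its norm is still at most $B$. Also $\|j^rU_k-j^ru_k(z^*,\bullet)\|\le\rho$. Hence we substitute into the same polynomial piece of $S_\rho G$ as for $z^*$.

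Consequently $G^\sharp$, $g$ and $w$ are series in $(d,x)$, with $\|G^\sharp\|\le B$ and $\|w\|\le B/\tau$. The function $U':=U_k-M^\sharp w$ has norm at most $B^2\tau^{-1}\sigma^{-r}\le\rho^{-c}$ for the radii $(\delta_k,\rho_{k+1})$. All these operations commute with specializing $d$. Thus $U'(d_k(z),\bullet)=u_{k+1}(z,\bullet)$ for the $z$ in question, and in particular for $z^*$.

Every term of $U'-u_{k+1}(z^*,\bullet)$ has positive degree in $d-d_k(z^*)$. Shrinking the radius in $d$ to $\delta_{k+1}$ therefore gives
$$\|U'-u_{k+1}(z^*,\bullet)\|\le\rho_k^{-c}\,\delta_{k+1}/\delta_k=\rho_k^{2c}\le\rho_{k+1}^{r+1}.$$
Let $U_{k+1}$ be $U'$, regarded as independent of the new entries of $d$. This proves the claim.

On each $\delta_k$-ball which meets $d_k(P)$ choose one such function, and extend by $0$. We get a $\delta_k$-analytic map $U_k$ on $\mathbb K^{\nu_k}\times\mathbb K^n$ of norm $\le1$, with
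$$u_k(z,x)=U_k(d_k(z),x).$$
The coordinates of $(z,x)\mapsto(d_k(z),x)$ are the $x_i$ and entries of the maps $G(\bullet,y)$ with $y\in Y$. As $Y$ is compact, these functions satisfy the hypothesis of Lemma 2.4. So $(u_k)$, and hence $(v_k)$, is moderate on $P\times\mathbb O^n$. By Step 3, $(v_k)$ is negligible. Lemma 2.3 shows that $u$ is smooth.

*Step 5: Proof of* (a) *and* (b). If $F(z,\bullet,0)=0$ and $u_k=0$, then $F^\sharp=0$ by Lemma 3.1(c), and so $v_{k+1}=0$. This gives (a). A ball meeting $\{x_n=0\}$ has its centre on this hyperplane. So $\partial_n^jw$ vanishes there for $j<e$. If $M$ has order $0$, the same holds for $v_{k+1}$, which gives (b). □

## 5 Implicit Function Theorem for Differential Operators

Let $Z$ be a topological $\mathbb K$-vector space, $\Omega\subseteq Z\times\mathbb K^n\times J^r$ open, and $F\colon\Omega\to\mathbb K^l$ smooth, where $r\geq 1$. The linearization $L$ at $(z,u)$ is defined as in **4.1**.

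**Definition 5.1** Let $u_0$ be smooth near $x_0$, with $(z_0,x_0,j^ru_0(x_0))\in\Omega$. We call $F$ *admissible* at $(z_0,x_0,u_0)$, of order $q\ge r$, if there are $e\le q$ and operators
$$M=\sum_{|\beta|\le q}M_\beta(z,x,j^qu)\,\partial^\beta,\qquad N=\sum_{|\alpha|\le e}N_\alpha(z,x,j^qu)\,\partial^\alpha,$$
with smooth coefficients on a neighbourhood of $(z_0,x_0,j^qu_0(x_0))$, such that:

(i) $LM=N$ for all $z$ and $u$, wherever $(z,x,j^qu(x))$ lies in this neighbourhood;

(ii) for some $\xi\in\mathbb K^n\setminus\{0\}$, the $l\times l$-matrix $\sum_{|\alpha|=e}N_\alpha\xi^\alpha$ is invertible at $(z_0,x_0,j^qu_0(x_0))$.

For example, $F$ is admissible if the principal symbol of $L$ is surjective at one covector: take $M$ to be a constant matrix. The case $e=0$ corresponds to the infinitesimally invertible operators of Nash and Gromov [11, §2.3].

**5.2** (Normalization). Let $w(z,x)$ be smooth, and let $F$ be admissible of order $q$ at $(z_0,x_0,w(z_0,\bullet))$. After a linear change of $x$, we may assume $\xi=(0,\ldots,0,1)$. Composing $M$ and $N$ on the right with the inverse of the coefficient of $\partial_n^e$, we make that coefficient equal to $1$. All coefficients now depend on $j^{2q}u$.

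Substitute $x=x_0+\mu\tilde x$ and $u=w(z,x)+\lambda\tilde u(\tilde x)$, and multiply $M$ by $\lambda^{-1}\mu^e$. Take first $\mu\ne0$, then $\lambda\neq0$ and a neighbourhood $P$ of $z_0$ small enough. We are then in the setting of **4.1**, with $2q$ in place of $r$, and $\tilde u=0$ corresponds to $u=w$.

**Theorem 5.3 (Implicit Function Theorem)** *Let $\mathbb K$ be a local field of characteristic $0$ and $Z$ any topological $\mathbb K$-vector space. Let $P\subseteq Z$ be an open neighbourhood of $z_0$, let $X\subseteq\mathbb K^n$ be compact and open, and let $w\colon P\times X\to\mathbb K^m$ be smooth. Suppose that $w(z_0,\bullet)$ solves* (1) *for $z=z_0$, and that $F$ is admissible at $(z_0,x,w(z_0,\bullet))$ for every $x\in X$.*

*Then there are an open neighbourhood $Q\subseteq P$ of $z_0$ and a smooth map $\beta\colon Q\to C^\infty(X,\mathbb K^m)$ such that:*

(a) *$\beta(z)$ solves* (1) *for each $z\in Q$;*

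(b) *$\beta(z)=w(z,\bullet)$ whenever $w(z,\bullet)$ solves* (1). *In particular, $\beta(z_0)=w(z_0,\bullet)$.*

**Proof.** Normalize near a point of $X$. For $z$ near $z_0$, the data satisfy $[G(z,\bullet)]_{s_0}\le B$ for some $B$. Since $F(z_0,\bullet,0)=0$, we have $|F(z,\bullet,0)|\le\varepsilon$ on a smaller neighbourhood. Proposition 4.2 now gives solutions near the chosen point. They are smooth in $(z,x)$ and have property (b).

Partition $X$ into finitely many compact open sets on which such solutions exist, and combine the solutions. The resulting map $\beta$ is smooth by **1.4**. □

**Remark 5.4** Let $\mathcal P(u):=F(x,j^ru)$ be admissible along $u_0$. Apply the theorem to the equation $\mathcal P(u)=f$, with parameter $(w,f)\in C^\infty(X,\mathbb K^m)\times C^\infty(X,\mathbb K^l)$. We obtain a smooth map $\beta$ near $(u_0,\mathcal P(u_0))$ with
$$\mathcal P(\beta(w,f))=f,\qquad\beta(w,\mathcal P(w))=w.$$
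Thus $\mathcal P$ is open near $u_0$, and its fibres are locally smooth retracts. For instance, every scalar linear operator whose principal symbol is non-zero at each point of $X$ is surjective. Uniqueness cannot be expected, since locally constant functions have derivative $0$.

A solution to start from can be obtained from a formal solution of finite order.

**Proposition 5.5** *Let $F$ be independent of $z$ and admissible of order $q$ at $(x_0,w)$. Let $C\subseteq\mathbb K^n$ be a closed set containing $x_0$, and put $E(x):=F(x,j^rw(x))$. There is $s_0$, depending only on $q$, with the following property. If $D^\alpha E=0$ on $C$ near $x_0$ for all $|\alpha|<s_0$, then* (1) *has a smooth solution $u$ near $x_0$. Moreover, $j^qu(x_0)$ can be taken arbitrarily close to $j^qw(x_0)$.*

**Proof.** Normalize, so that $E(x)=F(x,0)$. Let $\chi_\eta$ be the indicator function of the set of points of $\mathbb O^n$ within distance $\eta$ of $C\cap\mathbb O^n$. On this set, $|D^\alpha E|\le B'\eta^{s_0-|\alpha|}$ for $|\alpha|<s_0$, with $B'$ independent of $\eta$. As $\chi_\eta$ is constant on $\eta$-balls, it follows that $[\chi_\eta E]_{s_0}$ stays bounded as $\eta\to0$. Also $\sup|\chi_\eta E|\to0$.

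The map $F_\eta:=F-(1-\chi_\eta)E$ has the same linearization as $F$, and $F_\eta(x,0)=\chi_\eta(x)E(x)$. So Proposition 4.2 applies to $F_\eta$ for small $\eta$. Near $x_0$ we have $F_\eta=F$. The last assertion follows by taking $\lambda$ small in **5.2**. □

**Remark 5.6** Suppose that $M$ has order $0$, that $\xi=(0,\ldots,0,1)$, and that $x_0$ lies on $H:=\{x_n=0\}$. By Proposition 4.2(b), the solutions constructed near $x_0$ in 5.3 and 5.5 satisfy $\partial_n^j(u-w)=0$ on $H$ for $j<e$.

**Corollary 5.7 (Smooth Cauchy–Kovalevskaya Theorem)** *Let $f$ and $\varphi_0,\ldots,\varphi_{r-1}$ be smooth, with $f$ defined near the point determined by the $\varphi_j$ at $(z_0,0)$. Then the problem*
$$\partial_n^ru=f\big(z,x,(\partial^\alpha u)_{|\alpha|\le r,\ \alpha_n<r}\big),\qquad\partial_n^ju(z,x',0)=\varphi_j(z,x')\quad(j<r)$$
*has a smooth solution $u(z,x)$ on a neighbourhood of $(z_0,0)$ in $Z\times\mathbb K^n$.*

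**Proof.** The equation is admissible with $M=1$ and $e=q=r$. Fix $z=z_0$. Differentiating the equation along $x_n$ determines smooth functions $\varphi_j(x')$ for $j\ge r$ recursively. The error of $\sum_{j<r+s_0}\varphi_jx_n^j/j!$ then vanishes to order $s_0$ on $H$. By 5.5 and 5.6, there is a local solution $u_0$ for $z=z_0$. Now apply 5.3 and 5.6 with
$$w(z,x):=u_0(x)+\sum_{j<r}\big(\varphi_j(z,x')-\varphi_j(z_0,x')\big)x_n^j/j!\,.\qquad\square$$

For polynomial operators, we can decide exactly when local right inverses exist.

**Theorem 5.8** *Let $F\colon\mathbb K^n\times J^r\to\mathbb K^l$ be a polynomial map, and put $\mathcal P(u):=F(x,j^ru)$. There is a proper algebraic subset $\Sigma\subseteq\mathbb K^n$, empty if $F$ is independent of $x$, such that the following are equivalent for every non-empty compact open set $X\subseteq\mathbb K^n\setminus\Sigma$:*

(a) *The image of $\mathcal P\colon C^\infty(X,\mathbb K^m)\to C^\infty(X,\mathbb K^l)$ has an interior point.*

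(b) *$\mathcal P$ has a smooth right inverse on a non-empty open set.*

(c) *The total derivatives $\partial^\alpha F_i$ are algebraically independent over $\mathbb K(x)$.*

**Proof.** Clearly (b) implies (a). If (c) fails, there is a non-zero polynomial $R$ with $R(x,j^kf(x))=0$ for all $f$ in the image. If $f_0$ were an interior point, adding small polynomials to $f_0$ would show that $R$ vanishes on an open set. So (a) implies (c).

Assume (c). Let $\mathcal F$ be the field of rational functions of $x$ and all jet variables, with the total derivatives $\partial_i$. If $F$ is independent of $x$, omit $x$ from $\mathcal F$. The ring $\mathcal D:=\mathcal F[\partial_1,\ldots,\partial_n]$ of differential operators is a left and right Noetherian domain, so it has a skew field of fractions.

The differential of $\partial^\alpha F_i$ with respect to the jet variables is $\partial^\alpha\circ L_i$, where $L_i$ is the $i$-th row of $L$. By the Jacobian criterion, these differentials are linearly independent over $\mathcal F$. So the rows of $L$ are left independent over $\mathcal D$, and hence over its skew field. Therefore $L$ has a right inverse over the skew field. Taking a common right denominator, we get
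$$LM=N\cdot\mathbf 1,$$
with $M$ a matrix over $\mathcal D$ and $0\ne N\in\mathcal D$.

Choose $\xi\in\mathbb K^n\setminus\{0\}$ at which the principal symbol of $N$ is a non-zero element of $\mathcal F$. Let $\Delta(x,j^qu)$ be the product of its numerator and of all denominators in $M$ and $N$. Then $F$ is admissible wherever $\Delta\ne0$. Put $\Sigma:=\{x\colon\Delta(x,\bullet)=0\}$. Near each point of $X$ there is a polynomial along which $\Delta\ne0$. Partitioning $X$, we find a smooth $u_0$ along which $F$ is admissible everywhere. Remark 5.4 gives (b). □

**Example 5.9** Admissibility cannot be replaced by formal solvability at each point. On $\mathbb Q_p^2$ consider
$$\partial_xu=u,\qquad x\,\partial_xv-yv=u-z\qquad(z\in\mathbb Q_p).$$
Put $c(y):=u(0,y)$ and $v_k(y):=\partial_x^kv(0,y)$. Along $x=0$, the system amounts to
$$(k-y)v_k(y)=c(y)-z\,\delta_{k,0}\qquad(k\ge0).$$
At a point $(0,y_0)$, the constant $c=z\,\delta_{y_0,0}$ gives a formal solution. At points with $x\ne0$, formal solutions exist by recursion.

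A smooth solution near the origin would satisfy $c(0)=z$ and $c(p^i)=0$ for all large $i$. Since $p^i\to0$, there is no such solution unless $z=0$.

## 6 Isometric Embeddings

Let $m:=n(n+1)/2$, and let $\langle\,,\rangle$ be a non-degenerate symmetric bilinear form on $\mathbb K^m$. A *metric* is a smooth field of non-degenerate symmetric bilinear forms on the tangent spaces of a manifold.

**Theorem 6.1** *Let $X$ be a $\sigma$-compact smooth $n$-manifold over a local field of characteristic $0$, and let $g$ be a metric on $X$. There is a closed smooth embedding $u\colon X\to\mathbb K^m$ with $u^*\langle\,,\rangle=g$ if and only if each $(T_xX,g_x)$ is isometric to a subspace of $\mathbb K^m$. For $n\ge3$, this condition always holds.*

In coordinates, the equations are $\langle u_i,u_j\rangle=g_{ij}$, where $u_i:=\partial_iu$. Call $u$ *regular* at a point if the $m$ vectors $u_i$ $(i\le n)$ and $u_{ij}$ $(i\le j<n)$ form a basis of $\mathbb K^m$ there. The following reduction of the linearized equation is familiar from the real case (cf. [18], [3]).

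**Lemma 6.2** *The equations are admissible of order $2$ wherever $u$ is regular.*

**Proof.** Put $a_i:=\langle u_i,v\rangle$ for $i\le n$, and $b_{ij}:=\langle u_{ij},v\rangle$ for $i\le j<n$. By regularity, $v\mapsto(a,b)$ is invertible, and its inverse depends smoothly on $j^2u$. We have
$$(Lv)_{ij}=\partial_ia_j+\partial_ja_i-2\langle u_{ij},v\rangle.$$
Given $a$ and $h=(h_{ij})_{i\le j<n}$, let $v(a,h)$ be determined by $a$ and $b_{ij}=\frac12(\partial_ia_j+\partial_ja_i-h_{ij})$. Since $u_{in}$ is a linear combination of the basis vectors, this $v$ satisfies
$$(Lv)_{ij}=h_{ij}\quad(i\le j<n),\qquad (Lv)_{in}=(1+\delta_{in})\,\partial_na_i+(\Lambda a)_i+(\Theta h)_i\quad(i\le n). \tag{7}$$
Here $\Lambda$ has order $\le1$ and does not involve $\partial_n$, and $\Theta$ has order $0$.

Put $M(a,h):=v(a,\partial_nh)$. Then $LM$ has order $1$. Its coefficient of $\partial_n$ is triangular, with diagonal entries $1$ and $2$. □

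**Lemma 6.3** *Let $g$ be a constant metric on $\mathbb K^n$ which is isometric to a subspace of $\mathbb K^m$. Then the equations have a smooth regular solution near $0$.*

**Proof.** Write $\mathbb K^m=\mathbb K^n\perp W$, where the form restricts to $g$ on $\mathbb K^n$. Choose an orthogonal basis $(f_\iota)$ of $W$, and put $c_\iota:=\langle f_\iota,f_\iota\rangle$. As $\dim W=n(n-1)/2$, there are linear forms $\ell_\iota$ in $x_1,\ldots,x_{n-1}$ whose squares are a basis of the quadratic forms in these variables. Write $\ell_\iota=\langle k_\iota,\bullet\rangle$ with $k_\iota\in\mathbb K^n$. The polynomial
$$u(x):=x+\tfrac12\sum_\iota\ell_\iota(x)^2f_\iota-\tfrac16\sum_\iota c_\iota\ell_\iota(x)^3k_\iota$$
is regular at $0$. In $\langle du,du\rangle$, the quadratic terms $\pm c_\iota\ell_\iota^2\,d\ell_\iota^2$ cancel. So the error $E_{ij}:=\langle u_i,u_j\rangle-g_{ij}$ has order at least $3$ at $0$.

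Now let $u$ be a formal series, regular at $0$, whose error has order at least $\nu\ge3$. We solve $Lv=-E$ formally. By (7), we take $h_{ij}=-E_{ij}$. What remains is a system $\partial_na=\Lambda'a+f$, where $\Lambda'$ is of the same type as $\Lambda$ and $f$ has order $\ge\nu$.

The map $a\mapsto\int_0^{x_n}(\Lambda'a+f)$ preserves the series of order $\ge\nu+1$, and it raises the $x_n$-order of differences. So it has a fixed point of order $\ge\nu+1$. The resulting $v$ has order $\ge\nu$. Thus $u+v$ has the same $2$-jet as $u$, and its error $\langle v_i,v_j\rangle$ has order $\ge2\nu-2>\nu$.

Repeating this and truncating, we obtain regular polynomials with errors of arbitrarily high order. Apply Proposition 5.5 with $C=\{0\}$. □

**Proof of Theorem 6.1.** The condition is clearly necessary. Assume it, and work in a chart around $x_0$. Lemma 6.3 gives a regular solution for the constant metric $g(x_0)$ on a small ball around $0$. Apply Theorem 5.3, with parameter $t\in\mathbb K$, to the equations
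$$\langle u_i,u_j\rangle(x)=g_{ij}(x_0+tx).$$
We obtain a solution $u^t$ for some $t\ne0$. Then $y\mapsto t\,u^t((y-x_0)/t)$ is isometric near $x_0$. It is an immersion because $g$ is non-degenerate, and hence an embedding near $x_0$ by the inverse function theorem [6].

Thus $X$ is a countable disjoint union of compact open sets which embed isometrically. Translate the images so that they are disjoint and each bounded set meets only finitely many of them. This gives the required embedding.

If $n\ge3$, then $m-n\ge3$. Over $\mathbb K$, every quadratic form of dimension $5$ is isotropic [15, Ch. VI]. So every non-degenerate form of dimension $\ge4$ represents all non-zero scalars. Hence the vectors of an orthogonal basis of $T_xX$ can be placed in $\mathbb K^m$ one after another. □

**Remark 6.4** The dimension cannot be lowered, even locally. For a quadratic space of dimension $m'<m$, the $\nu$-jet of $u^*\langle\,,\rangle$ is a polynomial function of the $(\nu+1)$-jet of $u$. For large $\nu$ we have $m'\binom{n+\nu+1}{n}<m\binom{n+\nu}{n}$. So the induced jets lie in a proper algebraic subset of the space of all jets of metrics.

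## 7 Formally Integrable Systems

Now $\mathbb K$ has any characteristic. Let $F\colon\Omega\to\mathbb K^l$ be smooth, where $\Omega\subseteq\mathbb K^n\times J^r$ is open and $r\ge1$. Identify $J^\nu$ with the space of $\mathbb K^m$-valued polynomials $q(T)$ of degree $\le\nu$, and write $q_\nu$ for the homogeneous part of degree $\nu$.

For $\nu\ge r$ and $(x,q_{\le r})\in\Omega$, let $F_\nu(x,q)$ be the Taylor polynomial of degree $\nu-r$ at $0$ of $T\mapsto F(x+T,j^rq(T))$. The map $F_\nu$ is smooth. Put $R_\nu:=F_\nu^{-1}(0)$. For $\nu>r$, Taylor expansion of $F$ gives
$$F_\nu(x,q)=F_{\nu-1}(x,q_{<\nu})+\sigma_\nu(x,q_{\le r})\,q_\nu+b_\nu(x,q_{<\nu}).$$
The last two terms are homogeneous of degree $\nu-r$ in $T$, and the *symbol* $\sigma_\nu(x,q_{\le r})$ is a linear map. A *formal solution* at $x_0$ is a power series $\hat q$ with $(x_0,\hat q_{\le\nu})\in R_\nu$ for all $\nu$.

**Definition 7.1** (Goldschmidt [10]). The system is *formally integrable* if:

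(i) the derivative of $F$ in the jet variables is surjective at each point of $R_r$;

(ii) each $\sigma_\nu$ has locally constant rank on $R_r$;

(iii) each projection $R_{\nu+1}\to R_\nu$ is surjective.

We assume these conditions for the rest of the section.

**Lemma 7.2** *Let $C\subseteq R_\nu$ be compact.*

(a) *For each $\mu>\nu$, the set $C$ is the image of a compact subset of $R_\mu$.*

(b) *There is $\Gamma$ such that, for every $(x,q)$ close enough to $C$, some $(x,q')\in R_\nu$ satisfies $|q'-q|\le\Gamma|F_\nu(x,q)|$.*

**Proof.** Over a compact subset of $R_r$, each $\sigma_\nu$ has uniformly bounded right inverses on its image. This follows from (ii), by choosing non-zero maximal minors locally. By (iii), $b_{\nu+1}$ lies in the image of $\sigma_{\nu+1}$ on $R_\nu$. So the points of $C$ have bounded lifts to $R_{\nu+1}$, and (a) follows by induction.

We prove (b) by induction on $\nu$. For $\nu=r$, let $A$ be a right inverse of the derivative in (i) at a point of $C$. Near this point, $q\mapsto q-A\,F(x,q)$ is a contraction along the image of $A$ (cf. [6, Lemma 6.1]). Its fixed point is the required $q'$, and $\Gamma$ is uniform by compactness.

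For $\nu>r$, first correct $q_{<\nu}$ by the induction hypothesis. The remaining error is $O(|F_\nu(x,q)|)$, since $F_\nu$ is locally Lipschitz. By (iii) it lies in the image of $\sigma_\nu$. So it is removed by a change of $q_\nu$ of the same size. □

**Lemma 7.3** *Let $C\subseteq R_\nu$ be compact. There are $\Gamma\ge1$ and $\rho^*>0$ such that, for $(x,q)\in C$ and $|h|\le\rho\le\rho^*$, some $(x+h,q')\in R_\nu$ satisfies*
$$|q'-q|\le\Gamma\rho,\qquad\|q'(T)-q(h+T)\|_\rho\le\Gamma\rho^{\nu+1}.$$

**Proof.** Lift $(x,q)$ to a point $(x,\tilde q)$ in a fixed compact subset of $R_{2\nu}$. Let $q^h$ be the part of $\tilde q(h+T)$ of degree $\le\nu$. The function $\varphi(T):=F(x+T,j^r\tilde q(T))$ has no Taylor coefficients of order $\le2\nu-r$ at $0$. So $D^\alpha\varphi(h)=O(\rho^{\nu+1})$ for $|\alpha|\le\nu-r$, uniformly on $C$.

These are the coefficients of $F_\nu(x+h,q^h)$. Lemma 7.2(b) thus gives $q'=q^h+O(\rho^{\nu+1})$. Finally, $\tilde q-q$ and $\tilde q(h+T)-q^h$ have bounded coefficients and contain only terms of degree $>\nu$. Both estimates follow. □

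**Theorem 7.4 (Smooth Cartan–Kähler Theorem)** *Consider a formally integrable smooth system over a local field.*

(a) *Every formal solution at $x_0$ is the Taylor series of a smooth solution near $x_0$.*

(b) *If the projection of $R_r$ contains an open set $X\subseteq\mathbb K^n$, then there is a smooth solution on all of $X$.*

(c) *Let $X\subseteq\mathbb K^n$ be open, and let $\gamma\colon X\to J^\nu$ be continuous with graph in $R_\nu$. For each continuous $\varepsilon\colon X\to\,]0,\infty[$, there is a smooth solution $u$ on $X$ with $|j^\nu u-\gamma|<\varepsilon$.*

**Proof.** (a) Let $\hat q$ be the formal solution. We choose compact sets $C_\nu\subseteq C_\nu^+\subseteq R_\nu$ and numbers $1\ge\eta_r\ge\eta_{r+1}\ge\cdots>0$ as follows.

- Put $C_r:=\{(x_0,\hat q_{\le r})\}$.
- Let $C_\nu^+$ consist of the points of $R_\nu$ within distance $\eta_\nu$ of $C_\nu$, with $\eta_\nu$ so small that this set is compact.
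- Let $C_{\nu+1}$ be compact, project onto $C_\nu^+$, and contain $(x_0,\hat q_{\le\nu+1})$. This is possible by Lemma 7.2(a).

Let $\Gamma_\nu$ and $\rho_\nu^*$ be given by Lemma 7.3 for $C_\nu^+$. Enlarge $\Gamma_\nu$ so that it bounds the polynomials in $C_{\nu+1}$. Put $\rho_k:=|\pi|^k$, and choose $0<k_r<k_{r+1}<\cdots$ with $\rho_{k_\nu}\le\min\{\rho_\nu^*,\eta_\nu/\Gamma_\nu\}$. Let $X$ be the $\rho_{k_r}$-ball around $x_0$.

For $k_\nu\le k<k_{\nu+1}$, we assign to each $\rho_k$-ball in $X$ a pair $(a,q)\in C_\nu^+$ with $a$ in the ball. We put $u_k(x):=q(x-a)$ on that ball. We begin with $(x_0,\hat q_{\le r})$.

To pass from $k$ to $k+1$, subdivide each ball. The sub-ball containing $a$ keeps its pair. Each other sub-ball receives a pair $(a+h,q')$ from Lemma 7.3. This pair lies within $\Gamma_\nu\rho_k\le\eta_\nu$ of $(a,q)$, so it belongs to $C_\nu^+$ by the ultrametric inequality. If $k+1=k_{\nu+1}$, we then lift all pairs to $C_{\nu+1}$, using $\hat q_{\le\nu+1}$ at $x_0$. In either case,
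$$\|u_{k+1}-u_k\|_{\rho_{k+1}}\le\Gamma_\nu\rho_k^{\nu+1}\le\rho_k^\nu.$$
Since $\nu\to\infty$ with $k$, Corollary 2.5 shows that $u:=\lim u_k$ is smooth and that all Taylor coefficients converge. In particular, the Taylor series of $u$ at $x_0$ is $\hat q$.

All pairs $(a,q_{\le r})$ lie in $C_r^+$, because the $\eta_\nu$ decrease. Once a point $a$ has been used, its $r$-jet no longer changes. So $(a,j^ru(a))\in C_r^+$ for a dense set of points $a$, and hence for all points of $X$. Thus $u$ is a solution.

(b), (c) By (iii) and (a), a local solution passes through every point of $R_\nu$. In the situation of (c), the solution through $(x,\gamma(x))$ satisfies the estimate near $x$. Partition $X$ into compact open sets on which such solutions are defined, and combine them. □

**Example 7.5** (Smooth Darboux theorem). Let $\operatorname{char}\mathbb K=0$. Let $\omega$ be a smooth, closed, non-degenerate $2$-form on an open set $X\subseteq\mathbb K^{2n}$, and let $\omega_0$ be the standard symplectic form. Consider the system $u^*\omega_0=\omega$.

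The set $R_1$ projects onto $X$, and (i) holds because $du$ is invertible on $R_1$. The symbol $\sigma_\nu$ is an isomorphism onto the homogeneous $1$-forms of degree $\nu$, followed by the exterior derivative. This gives (ii). The lowest homogeneous part of an error $u^*\omega_0-\omega$ is closed and hence exact, which gives (iii). By Theorem 7.4(b), there is a smooth map $u\colon X\to\mathbb K^{2n}$ with $u^*\omega_0=\omega$.
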